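\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cob}{\mathcal{C}ob_1}
\newcommand{\Kar}{\operatorname{Kar}}

\title{A single projection and Lee's degeneration of Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bar-Natan and Morrison showed that the Khovanov--Lee complex of a tangle is
homotopy equivalent to the sum of its alternately coloured smoothings, with
zero differential. This note derives their theorem from one formula. If $x_i$
and $y_i$ are dots at opposite ends of the $i$th crossing, then
$\prod_i(1-x_iy_i)/2$ is homotopic to the identity, kills the differential, and
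projects onto the alternately coloured smoothings. The proof needs no planar
algebra, no splitting of the differential by colours and no cancellation of
summands.
\end{abstract}

\maketitle

\section{Introduction}

Lee \cite{Lee} deformed the differential of the Khovanov complex and found that
almost nothing survives: for a link with $c$ components, the deformed homology
has dimension $2^c$. Rasmussen's invariant and his proof of the Milnor
conjecture \cite{Ras} rest on this collapse. Bar-Natan and Morrison \cite{BNM}
strengthened it to a homotopy equivalence that holds for all tangles. The aim of
this note is a simpler proof of that stronger statement.

Lee's argument uses Hodge theory and induction. The later proofs known to me all
cut a complex into coloured subcomplexes and then decide which of these are
acyclic. The shortest is Wehrli's \cite[Section 4]{Weh}, for links. He splits
the complex according to the admissible colourings of the edges of the diagram,
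and recognises each summand as either one-dimensional or the cone of an
isomorphism. Turner \cite{Tur} makes a similar splitting for any diagonalisable
Frobenius algebra. Bar-Natan and Morrison split the complex of one crossing into
four summands and cancel two. They then rebuild the tangle with the planar
algebra machinery of \cite{BN}, and discard the terms whose colours do not
match.

Here is the statement, in the language of \cite{BNM}. Smoothing a crossing
replaces it by two small arcs, which together are called a \emph{confluence}.

\begin{defn}
A \emph{colouring} of a smoothing assigns red or green to each of its
components. It is \emph{alternate} if every confluence has one red arc and one
green arc.
\end{defn}

Fix any commutative ground ring $R$ in which $2$ is invertible. A coloured
smoothing is then an object of $\Kar(\Cob)$, the Karoubi envelope of Lee's
version of the cobordism category.

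\begin{thm}[Bar-Natan and Morrison]\label{thm:main}
Let $T$ be a tangle diagram. Over $\Kar(\Cob)$, the Khovanov--Lee complex of $T$
is homotopy equivalent to the direct sum of the alternately coloured smoothings
of $T$, with zero differential. Each summand sits at the homological height of
its underlying smoothing.
\end{thm}

Lee's count follows from this and a familiar bijection.

\begin{prop}[\cite{Lee,BNM}]\label{prop:orient}
The alternately coloured smoothings of a $c$-component tangle diagram correspond
bijectively to its $2^c$ orientations.
\end{prop}

Why is Theorem~\ref{thm:main} true? Let $x$ and $y$ be dots at opposite ends of
a crossing, so that $x^2=y^2=1$, and consider $(1-xy)/2$. Up to homotopy $y=-x$,
so this expression is homotopic to $1$. On the saddle $y=x$, so there it is $0$.
The product over all crossings is therefore homotopic to the identity and kills
every saddle. This is already the degeneration, and colours are needed only to
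name the image of the product. In particular, we never compute the differential
of a coloured smoothing, list admissible colourings, or compose tangles.

The two facts about dots are not new. The homotopy between $y$ and $-x$ appears
in work of Clark, Morrison and Walker \cite[Section 4.3]{CMW}, Wehrli
\cite[Section 4.4]{WehMut}, and Hedden and Ni \cite{HN}. The neck cutting behind
it is also what inverts the one-coloured saddles in \cite{BNM}. Alishahi and
Dowlin \cite[Section 3]{AD} use both facts to bound the unknotting number,
taking Lee's theorem as known. Both are proved below. The use of the Karoubi
envelope and of the red and green projections comes from \cite{BNM}. What I
believe to be new is the direct deduction of the theorem from the product.

\subsection{What remains?}
Like the proofs above, this one ignores the quantum filtration. It gives an
explicit homotopy (Remark~\ref{rem:explicit}), but it does not address the
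problem, raised in \cite{BNM}, of relating the degeneration to that filtration.

\subsection{Outline}
Sections~\ref{sec:complex} and~\ref{sec:karoubi} recall the definitions that
enter the statement. Section~\ref{sec:proof} contains the whole proof of
Theorem~\ref{thm:main}. Section~\ref{sec:orient} proves
Proposition~\ref{prop:orient} and recovers Lee's count.

\section{A short review of the Khovanov--Lee complex}\label{sec:complex}

We use the conventions of \cite{BN,BNM}. Let $T$ be an oriented tangle diagram
in a disc $D$. The objects of $\Cob$ are the crossingless diagrams in $D$ with
boundary $\partial T$. Morphisms are $R$-linear combinations of isotopy classes
of cobordisms in $D\times[0,1]$ with side boundary $\partial T\times[0,1]$. A
cobordism may carry dots, each free to move within its component. The relations
are these.
\begin{itemize}
\item An undotted sphere equals $0$, and a sphere with one dot equals $1$.
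\item Two dots on the same component may be erased.
\item \emph{Neck cutting}: a cobordism containing a tube is the sum of the two
cobordisms obtained by replacing the tube with two discs and dotting one disc or
the other.
\end{itemize}
We allow formal direct sums of objects, with matrices as morphisms.

Surround the $n$ crossings of $T$ by small disjoint discs. Choosing the $0$- or
the $1$-smoothing in each disc gives $2^n$ smoothings of $T$, placed at the
vertices of the cube $\{0,1\}^n$. The height of a smoothing is its number of
$1$'s minus the number of negative crossings of $T$. An edge in direction $i$
carries the cobordism that is a saddle over the $i$th disc, from the
$0$-smoothing to the $1$-smoothing, and is vertical elsewhere. The edges also
carry signs, with an odd number of minus signs around each square face.

The \emph{Khovanov--Lee complex} $\Omega$ of $T$ is the direct sum of all the
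smoothings, graded by height, with differential
\[
  d=d_1+\dots+d_n,
\]
where $d_i$ is the sum of the signed saddles in direction $i$.

\section{A short review of the Karoubi envelope}\label{sec:karoubi}

An object of the \emph{Karoubi envelope} of a category is a pair $(S,e)$, where
$e$ is an endomorphism of $S$ with $e^2=e$. One thinks of it as the image of
$e$. A morphism $(S,e)\to(S',e')$ is a morphism $f\colon S\to S'$ with $e'fe=f$,
and the identity of $(S,e)$ is $e$. The original object $S$ is identified with
$(S,1)$.

Write $+1$ for red and $-1$ for green. For a component $C$ of a smoothing $S$,
let $b_C$ be the identity cobordism of $S$ with a dot over $C$. The $b_C$ are
commuting involutions. Their joint eigenprojections are indexed by the
colourings $\kappa$ of $S$:
\[
  e_\kappa=\prod_C\frac{1+\kappa(C)\,b_C}{2}.
\]
As for any commuting involutions,
\begin{equation}\label{eq:eigen}
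  \sum_\kappa e_\kappa=1,\qquad
  e_\kappa e_\lambda=\delta_{\kappa\lambda}\,e_\kappa,\qquad
  b_C\,e_\kappa=\kappa(C)\,e_\kappa .
\end{equation}
By definition, the smoothing $S$ coloured by $\kappa$ is the object
$(S,e_\kappa)$ of $\Kar(\Cob)$.

\section{One projection in Lee's theory}\label{sec:proof}

The diagram meets the boundary of the $i$th small disc in four points. Mark two
opposite ones. Whichever way the crossing is smoothed, \emph{each arc of the
confluence contains one of the two marks}. Let $x_i,y_i\colon\Omega\to\Omega$
act on every smoothing by a dot over the first and the second mark respectively.
Since dots slide vertically, all these maps commute with one another and with
every $d_j$. In particular they are chain maps, and $x_i^2=y_i^2=1$.

Let $h_i$ be $d_i$ run backwards: along each edge in direction $i$ it is the
upside-down saddle, with the sign of that edge.

\begin{lem}\label{lem:dots}
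For each $i$ we have $d_ix_i=d_iy_i$ and $dh_i+h_id=x_i+y_i$.
\end{lem}

\begin{proof}
The first identity holds because a saddle is connected.

On any smoothing, $d_ih_i+h_id_i$ travels along the edge in direction $i$ and
returns. The sign occurs twice, and the cobordism is the identity with a tube
joining the two arcs of the $i$th confluence. Cutting this neck gives $x_i+y_i$.
For $j\ne i$, corresponding entries of $d_jh_i$ and $h_id_j$ are the two routes
from the corner $(1,0)$ to the corner $(0,1)$ of a square face in directions
$(i,j)$. They consist of the same two disjoint saddles. Together they use each
edge of the face once, so their signs are opposite and they cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the chain map
\[
  p=\prod_{i=1}^n\frac{1-x_iy_i}{2}\colon\ \Omega\longrightarrow\Omega .
\]
By the lemma $y_i$ is homotopic to $-x_i$, so the $i$th factor is homotopic to
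$(1+x_i^2)/2=1$. Also by the lemma, $d_i(1-x_iy_i)=d_i(1-y_i^2)=0$. Since the
factors commute,
\begin{equation}\label{eq:p}
  p\simeq 1\qquad\text{and}\qquad pd=dp=0 .
\end{equation}

Let $\kappa$ be a colouring of a smoothing $S$. By \eqref{eq:eigen},
$x_iy_ie_\kappa$ is $-e_\kappa$ if the arcs of the $i$th confluence have
different colours, and is $e_\kappa$ otherwise. So $pe_\kappa=e_\kappa$ if
$\kappa$ is alternate, and $pe_\kappa=0$ if it is not. Thus $p$ acts on $S$ as
the sum of the alternate $e_\kappa$.

Let $A$ be the direct sum of the alternately coloured smoothings $(S,e_\kappa)$,
with zero differential. Let $\iota\colon A\to\Omega$ and
$\pi\colon\Omega\to A$ have the entry $e_\kappa$ between $(S,e_\kappa)$ and $S$,
and zeros elsewhere. Then $\pi\iota=1_A$ by \eqref{eq:eigen}, and we have just
seen that $\iota\pi=p$. By \eqref{eq:p}, $d\iota=dp\iota=0$ and
$\pi d=\pi pd=0$, so $\iota$ and $\pi$ are chain maps. As $p\simeq1$, they are
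homotopy inverses.
\end{proof}

The proof is complete, and the next two remarks are by-products.

\begin{rem}\label{rem:explicit}
Let $p_i$ be the $i$th factor of $p$. From $1-p_i=x_i(x_i+y_i)/2$ and a
telescoping sum we get
\[
  1-p=dH+Hd,\qquad H=\frac12\sum_{i=1}^n p_1\cdots p_{i-1}\,x_ih_i .
\]
\end{rem}

\begin{rem}
Colours played no part in \eqref{eq:p}, and the degeneration persists where they
are unavailable. Over any commutative ring, take the theory in which a dot $b$
satisfies $b^2=\alpha b+\beta$ and neck cutting has a third, undotted term with
coefficient $-\alpha$. Lemma~\ref{lem:dots} then holds with $x_i+y_i-\alpha$ in
place of $x_i+y_i$. With $\Delta=\alpha^2+4\beta$ we have
\[
  (x_i-y_i)^2+(x_i+y_i-\alpha)^2=\Delta,\qquad (x_i-y_i)(x_i+y_i-\alpha)=0 .
\]
If $\Delta$ is invertible, it follows that
$p=\Delta^{-n}\prod_i(x_i-y_i)^2$ is a projection satisfying \eqref{eq:p}. Hence
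$\Omega$ is homotopy equivalent to $(\Omega,p)$ with zero differential, the map
in each direction being $p$. The polynomial $b^2-\alpha b-\beta$ need not factor.
For the diagonalisable case for links, see \cite{Tur}.
\end{rem}

\section{Alternate colourings and orientations}\label{sec:orient}

The following checkerboard argument is the standard one \cite{Lee,Ras,BNM}. It
is included to complete the path to Lee's theorem.

\begin{proof}[Proof of Proposition~\ref{prop:orient}]
Cut $T$ at its crossings and call the pieces \emph{segments}. An alternately
coloured smoothing colours the segments so that opposite ends at each crossing
differ. Conversely, given such a colouring of the segments, each crossing has
two adjacent red ends and two adjacent green ends. Exactly one of its smoothings
joins like to like, so the colouring comes from a unique alternately coloured
smoothing.

Now fix a red and green checkerboard colouring of the regions of $T$. Colouring
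a segment is the same as orienting it, by the rule that a segment has the colour
of the region on its right. When one walks straight through a crossing, the
colour on the right changes. Hence two opposite ends have different colours
exactly when their orientations fit together, and the colourings above
correspond to the orientations of $T$.
\end{proof}

When $T$ is a link, Lee's complex of $R$-modules is obtained from $\Omega$ by an
additive functor $F$. It sends $k$ circles to $V^{\otimes k}$, where
$V=R[b]/(b^2-1)$, and sends a dot to multiplication by $b$ in the corresponding
factor. Extend $F$ to the Karoubi envelope by letting $F(S,e)$ be the image of
$F(e)$. Since $V=R(1+b)\oplus R(1-b)$, each coloured smoothing goes to a free
module of rank one. Additive functors preserve homotopy equivalences, so the Lee
homology of a $c$-component link is free of rank $2^c$.

\begin{thebibliography}{99}

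\bibitem{AD} A.~Alishahi and N.~Dowlin, \emph{The Lee spectral sequence,
unknotting number, and the knight move conjecture}, Topology Appl. 254 (2019)
29--38, arXiv:1710.07875.

\bibitem{BN} D.~Bar-Natan, \emph{Khovanov's homology for tangles and
cobordisms}, Geom. Topol. 9 (2005) 1443--1499, arXiv:math/0410495.

\bibitem{BNM} D.~Bar-Natan and K.~Morrison, \emph{The Karoubi envelope and
Lee's degeneration of Khovanov homology}, Algebr. Geom. Topol. 6 (2006)
1459--1469, arXiv:math/0606542.

\bibitem{CMW} D.~Clark, K.~Morrison and K.~Walker, \emph{Fixing the
functoriality of Khovanov homology}, Geom. Topol. 13 (2009) 1499--1582,
arXiv:math/0701339.

\bibitem{HN} M.~Hedden and Y.~Ni, \emph{Khovanov module and the detection of
unlinks}, Geom. Topol. 17 (2013) 3027--3076.

\bibitem{Lee} E.\,S.~Lee, \emph{An endomorphism of the Khovanov invariant},
Adv. Math. 197 (2005) 554--586, arXiv:math/0210213.

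\bibitem{Ras} J.~Rasmussen, \emph{Khovanov homology and the slice genus},
Invent. Math. 182 (2010) 419--447, arXiv:math/0402131.

\bibitem{Tur} P.~Turner, \emph{Khovanov homology and diagonalisable Frobenius
algebras}, arXiv:1803.10079.

\bibitem{Weh} S.~Wehrli, \emph{A spanning tree model for Khovanov homology},
arXiv:math/0409328.

\bibitem{WehMut} S.~Wehrli, \emph{Mutation invariance of Khovanov homology over
$\mathbb{F}_2$}, Quantum Topol. 1 (2010) 111--128, arXiv:0904.3401.

\end{thebibliography}

\end{document}
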